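\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[tmargin=30mm,bmargin=30mm,hmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\hcotors}{\mathsf{hcotors}}
\DeclareMathOperator{\silttri}{\mathsf{silt-tri}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\cocone}{Cocone}
\DeclareMathOperator{\Ext}{Ext}
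\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ul}{\underline}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}

\begin{document}
\title[Unbounded hereditary cotorsion pairs and silting triples]{Unbounded hereditary cotorsion pairs and silting triples in extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 16G10}
\keywords{extriangulated categories, cotorsion pairs, silting subcategories, Gorenstein objects, stable $t$-structures}

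\begin{abstract}
Adachi and Tsukamoto matched the bounded hereditary cotorsion pairs in an extriangulated category with its silting subcategories. We extend their theorem in two directions.
First, we remove boundedness: in any extriangulated category, hereditary cotorsion pairs correspond bijectively to weakly silting subcategories equipped with an admissible stable $t$-structure on the stable category of Gorenstein objects.
Secondly, we prove that a bounded cotorsion pair is hereditary as soon as its coheart is presilting, and we find the optimal range of degrees in which this has to be checked.
\end{abstract}
\maketitle

\section{Introduction}
Cotorsion pairs go back to Salce (\cite{Sa}), and two classical theorems tie them to tilting theory.
Auslander and Reiten (\cite{AR}) classified the contravariantly finite resolving subcategories over an artin algebra of finite global dimension by tilting modules. In a triangulated category, bounded co-$t$-structures are classified by silting subcategories (\cite{Bo,MSSS}).
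Adachi and Tsukamoto unified these results in the language of extriangulated categories (\cite{NP}). They proved that taking the \emph{coheart} $(\cX,\cY)\mapsto\cX\cap\cY$ is a bijection from bounded hereditary cotorsion pairs to silting subcategories (\cite[Theorem 5.7]{AT1}).
Variants and refinements can be found in \cite{AT2,BN,HZ,PZ,ZLW}. In these correspondences a boundedness condition is kept, possibly on one side only or relative to a fixed pair.

Our first aim is to classify all hereditary cotorsion pairs.
Boundedness is a strong restriction: the module category of an artin algebra $\Lambda$ has no bounded hereditary cotorsion pair unless $\Lambda$ has finite global dimension.
Without it, the coheart is no longer a complete invariant, as the pairs $(\proj\Lambda,\md\Lambda)$ and $(\md\Lambda,\proj\Lambda)$ over a self-injective algebra show. We determine the missing information.

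For a presilting subcategory $\cM$ of an extriangulated category $\cC$, let $\cL_{\cM}$ be the largest subcategory of ${}^{\perp}\cM$ having $\cM$ as a cogenerator, and let $\cR_{\cM}$ be the largest subcategory of $\cM^{\perp}$ having $\cM$ as a generator.
Their intersection $\cG_{\cM}$ is Frobenius, so its stable category $\ul{\cG}_{\cM}$ is triangulated.
We call $\cM$ \emph{weakly silting} if $\cC=\cone(\cR_{\cM},\cL_{\cM})$; Proposition \ref{prop_ws} restates this in terms of generation.
A \emph{silting triple} $(\cM,\cA,\cB)$ consists of a weakly silting subcategory $\cM$ and a stable $t$-structure $(\ul{\cA},\ul{\cB})$ on $\ul{\cG}_{\cM}$ which is \emph{admissible}. This means that $\ul{\cA}\to\ul{\cR}_{\cM}$ has a right adjoint and $\ul{\cB}\to\ul{\cL}_{\cM}$ has a left adjoint.

\begin{theorem}[Theorem \ref{thm1}]\label{mthm1}
For every extriangulated category $\cC$, the assignment
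\[
(\cX,\cY)\mapsto(\cM,\ \cX\cap\cG_{\cM},\ \cY\cap\cG_{\cM}),\qquad \cM:=\cX\cap\cY,
\]
is a bijection from the set of all hereditary cotorsion pairs in $\cC$ to the set of silting triples in $\cC$.
\end{theorem}

We need neither projective or injective objects, nor weak idempotent completeness, nor functorial finiteness of $\cM$.
If $\cM$ is silting, then $\ul{\cG}_{\cM}=0$, and Theorem \ref{mthm1} restricts to the bijection of Adachi and Tsukamoto (see Corollary \ref{cor_AT}).
Admissibility is often automatic, but it cannot be omitted in general (see Example \ref{ex_empty}).
As applications, we describe unbounded co-$t$-structures, and we extend the classification of Auslander and Reiten to representation-finite algebras and to CM-finite Iwanaga--Gorenstein algebras (see Corollaries \ref{cor_tri}, \ref{cor_fin} and \ref{cor_gor}).

The subcategories $\cL_{\cM}$ and $\cR_{\cM}$ come from \cite[Section 5]{AR}, and Mantese and Reiten (\cite{MR}) used them to relate cotorsion pairs to Wakamatsu tilting modules. The category $\ul{\cG}_{\cM}$ was studied for modules in \cite{CZ} and for triangulated categories in \cite{IY,We}.
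The idea of fixing the coheart and passing to a subfactor category appears in \cite{BR}, and in \cite{ZZ} for $2$-Calabi--Yau categories.
Closest to Theorem \ref{mthm1} are Gillespie's description of the injective cotorsion pairs below a given one by torsion pairs in a stable category (\cite{Gi}), and the interval theorem \cite[Theorem 3.6]{AT1}. Both start from ambient cotorsion pairs, which need not exist in our setting.

Our second aim is to weaken the hereditary assumption for bounded pairs.

\begin{theorem}[Theorem \ref{thm2}]\label{mthm2}
Let $(\cX,\cY)$ be a bounded cotorsion pair in $\cC$ with coheart $\cM$.
Then $\cC=\thick\cM$, and $(\cX,\cY)$ is hereditary if and only if $\cM$ is presilting.
If $\cC=\cX^{\wedge}_{a}=\cY^{\vee}_{b}$ with $a,b\geq1$, then $(\cX,\cY)$ is hereditary if and only if $\bE^{k}(\cM,\cM)=0$ for $2\leq k\leq a+b$.
\end{theorem}

The bound $a+b$ is optimal for all $a$ and $b$ (see Example \ref{ex_sharp}). We do not classify non-hereditary cotorsion pairs in general.

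\section{Preliminaries}

Let $\cC=(\cC,\bE,\mathfrak{s})$ be an essentially small extriangulated category (\cite[Definition 2.12]{NP}). Subcategories are full, additive and closed under isomorphisms, and $\Bbbk$ denotes a field.
In this section, we fix notation and recall the facts that we use. Each of them has a dual, obtained by passing to the opposite category.

For subcategories $\cX$ and $\cY$, we write $\cX\ast\cY$, $\cone(\cX,\cY)$ and $\cocone(\cX,\cY)$ for the subcategories of objects $C$ which admit a conflation
\[
X\to C\to Y,\qquad X\to Y\to C,\qquad C\to X\to Y,
\]
respectively, with $X\in\cX$ and $Y\in\cY$. This explains what it means to be closed under extensions, cones and cocones. The closure of $\cX$ under these three operations and direct summands is $\thick\cX$.
Starting from $\cX^{\wedge}_{-1}=\cX^{\vee}_{-1}=0$, put
\[
\cX^{\wedge}_{n}:=\cone(\cX^{\wedge}_{n-1},\cX),\quad \cX^{\vee}_{n}:=\cocone(\cX,\cX^{\vee}_{n-1}),\quad \cX^{\wedge}:=\bigcup_{n}\cX^{\wedge}_{n},\quad \cX^{\vee}:=\bigcup_{n}\cX^{\vee}_{n}.
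\]

\begin{lemma}[{\cite[Lemmas 2.5 and 4.6(1)]{AT1}}]\label{lem_basic}
Let $\cX,\cY,\cZ,\cW$ be subcategories of $\cC$.
\begin{itemize}
\item[(1)] $\cone(\cX,\cone(\cY,\cZ))\subseteq\cone(\cY\ast\cX,\cZ)$.
\item[(2)] $\cocone(\cocone(\cX,\cY),\cZ)\subseteq\cocone(\cX,\cZ\ast\cY)$.
\item[(3)] $\cone(\cocone(\cX,\cY),\cZ)\subseteq\cone(\cX,\cZ\ast\cY)$.
\item[(4)] $\cX\ast\cone(\cY,\cZ)\subseteq\cone(\cY,\cX\ast\cZ)$ and $\cocone(\cX,\cY)\ast\cZ\subseteq\cocone(\cX\ast\cZ,\cY)$.
\item[(5)] $\cone(\cX,\cocone(\cY,\cZ))=\cocone(\cone(\cX,\cY),\cZ)$.
\item[(6)] If $\cX$ is closed under extensions and $\cW\subseteq\cX\subseteq\cocone(\cW,\cX)$, then we have $\cX^{\wedge}_{n}=\cone(\cW^{\wedge}_{n-1},\cX)$ for all $n\geq0$.
\end{itemize}
\end{lemma}

Statement (6) is the approximation theorem of Auslander and Buchweitz (\cite{AB}). Note that it requires no orthogonality.

\begin{lemma}[{\cite[Proposition 3.15]{NP}, \cite[Proposition 1.20]{LN}}]\label{lem_pb}
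Let $A\xrightarrow{i}B\xrightarrow{p}C\overset{\delta}{\dashrightarrow}$ be a conflation.
\begin{itemize}
\item[(1)] Given a conflation $A'\to B'\to C$, there are conflations $A\to E\to B'$ and $A'\to E\to B$.
\item[(2)] Given $g\colon A\to D$ and a conflation $D\to E\to C$ realizing $g_{\ast}\delta$, there is a conflation $A\xrightarrow{\left[\begin{smallmatrix}g\\ i\end{smallmatrix}\right]}D\oplus B\to E$.
\item[(3)] Given $f\colon D\to C$ and a conflation $A\to E\to D$ realizing $f^{\ast}\delta$, there is a conflation $E\to D\oplus B\xrightarrow{[f\ p]}C$.
\end{itemize}
\end{lemma}

We use the higher extensions of \cite{GNP}. Thus $\bE^{1}=\bE$, and $\bE^{k+1}(C,A)$ is the coend of $\bE^{k}(K,A)\otimes\bE(C,K)$ over $K\in\cC$.
In particular, it is generated by products $\theta\circ\delta$ with $\theta\in\bE^{k}(K,A)$ and $\delta\in\bE(C,K)$. These products are natural in $A$ and $C$, and $(d^{\ast}\theta)\circ\delta'=\theta\circ(d_{\ast}\delta')$ for $d\colon K'\to K$ and $\delta'\in\bE(C,K')$.
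Each conflation gives long exact sequences in both variables (\cite[Theorem 3.5]{GNP}).
We put
\[
\cX^{\perp_{1}}:=\{C\mid\bE(\cX,C)=0\},\qquad \cX^{\perp}:=\{C\mid\bE^{k}(\cX,C)=0\text{ for all }k\geq1\},
\]
and define ${}^{\perp_{1}}\cX$ and ${}^{\perp}\cX$ dually. The subcategory $\cX^{\perp}$ is closed under extensions, cones and direct summands.

\begin{definition}
\begin{itemize}
\item[(1)] A \emph{cotorsion pair} is a pair $(\cX,\cY)$ of subcategories closed under direct summands with $\bE(\cX,\cY)=0$ and $\cC=\cone(\cY,\cX)=\cocone(\cY,\cX)$. It is \emph{hereditary} if $\cY\subseteq\cX^{\perp}$, and \emph{bounded} if $\cC=\cX^{\wedge}=\cY^{\vee}$.
\item[(2)] A subcategory $\cM$ is \emph{presilting} if it is closed under direct summands and $\cM\subseteq\cM^{\perp}$. It is \emph{silting} if moreover $\cC=\thick\cM$.
\end{itemize}
\end{definition}

The next lemma is standard. We include the proof because $\cC$ may lack projective objects.

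\begin{lemma}\label{lem_cotors}
Let $(\cX,\cY)$ be a cotorsion pair with coheart $\cM$.
\begin{itemize}
\item[(1)] We have $\cX={}^{\perp_{1}}\cY$, $\cY=\cX^{\perp_{1}}$, $\cX\subseteq\cocone(\cM,\cX)$ and $\cY\subseteq\cone(\cY,\cM)$.
\item[(2)] The pair is hereditary if and only if $\bE^{2}(\cX,\cY)=0$, if and only if $\cX$ is closed under cocones.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $\bE(C,\cY)=0$, then a conflation $Y\to X\to C$ with $Y\in\cY$ and $X\in\cX$ splits, so $C\in\cX$. Hence $\cX={}^{\perp_{1}}\cY$ is closed under extensions. Therefore a conflation $X\to Y\to X'$ with $X,X'\in\cX$ and $Y\in\cY$ has $Y\in\cM$. The other assertions are dual.

(2) The first condition implies the second, and the second implies the third by (1) and the long exact sequence.
Assume that $\cX$ is closed under cocones and that $\bE^{k}(\cX,\cY)=0$ for some $k\geq1$. Consider a generator $\theta\circ\delta$ of $\bE^{k+1}(X,Y)$, where $X\in\cX$ and $Y\in\cY$.
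Realize $\delta$ by $K\to C\to X$ and take a deflation $X'\to C$ with $X'\in\cX$.
By (ET4)$^{\mathrm{op}}$, the composite $X'\to X$ lies in a conflation $K'\to X'\to X\overset{\delta'}{\dashrightarrow}$, and $K'\in\cX$ by assumption.
The pullback of $\delta$ to $X'$ is zero, so $\delta=d_{\ast}\delta'$ for some $d\colon K'\to K$.
Since $d^{\ast}\theta\in\bE^{k}(K',Y)=0$, we get $\theta\circ\delta=(d^{\ast}\theta)\circ\delta'=0$. By induction on $k$, the pair is hereditary.
\end{proof}

A subcategory is \emph{coreflective} (respectively, \emph{reflective}) if its inclusion has a right (respectively, left) adjoint.
A \emph{stable $t$-structure} (\cite{Mi}), or semiorthogonal decomposition, of a triangulated category $\cD$ is a pair $(\cA,\cB)$ of thick subcategories with $\cD(\cA,\cB)=0$ and $\cD=\cA\ast\cB$.
Each of $\cA$ and $\cB$ is then the Hom-orthogonal of the other. A thick subcategory occurs as $\cA$ exactly when it is coreflective, and as $\cB$ exactly when it is reflective.

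\section{Properties of subcategories $\cL_{\cM}$ and $\cR_{\cM}$}

In this section, we fix a presilting subcategory $\cM$ of $\cC$ and attach a triangulated category to it.

\begin{definition}
Let $\cL_{\cM}$ consist of the objects $L_{0}$ which admit conflations $L_{i}\to M_{i}\to L_{i+1}$ with $M_{i}\in\cM$ and $L_{i}\in{}^{\perp}\cM$ for all $i\geq0$.
Dually, let $\cR_{\cM}$ consist of the objects $R_{0}$ which admit conflations $R_{i+1}\to M_{i}\to R_{i}$ with $M_{i}\in\cM$ and $R_{i}\in\cM^{\perp}$ for all $i\geq0$.
The objects of $\cG_{\cM}:=\cL_{\cM}\cap\cR_{\cM}$ are called \emph{$\cM$-Gorenstein}.
\end{definition}

We drop the subscript when $\cM$ is clear. These subcategories contain $\cM$, and we have $\cL\subseteq\cocone(\cM,\cL)$ and $\cR\subseteq\cone(\cR,\cM)$. Moreover, for any subcategory $\cS$,
\begin{equation}\label{eq_max}
\cS\subseteq{}^{\perp}\cM\cap\cocone(\cM,\cS)\quad\text{implies}\quad\cS\subseteq\cL.
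\end{equation}
For $\cS\supseteq\cM$, let $\ul{\cS}$ be the quotient of $\cS$ by the ideal of morphisms which factor through $\cM$.
The following two results adapt \cite[Proposition 5.1]{AR} and \cite[Section 2]{We} to our setting.

\begin{lemma}\label{lem_closed}
The subcategory $\cL$ is closed under extensions, cocones and direct summands. Dually, $\cR$ is closed under extensions, cones and direct summands.
\end{lemma}

\begin{proof}
Since $\bE(\cL,\cM)=0$, we have $\cM\ast\cL\subseteq\cL\subseteq\cocone(\cM,\cL)$. Hence
\begin{align*}
\cL\ast\cL&\subseteq\cocone(\cM,\cL)\ast\cL\subseteq\cocone(\cM\ast\cL,\cL)&&\text{by Lemma \ref{lem_basic}(4)}\\
&\subseteq\cocone(\cocone(\cM,\cL),\cL)\subseteq\cocone(\cM,\cL\ast\cL)&&\text{by Lemma \ref{lem_basic}(2)},
\end{align*}
and \eqref{eq_max} gives $\cL\ast\cL\subseteq\cL$.
By Lemma \ref{lem_basic}(2) again, $\cocone(\cL,\cL)\subseteq{}^{\perp}\cM\cap\cocone(\cM,\cL)=\cL$.

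Let $L=L'\oplus L''\in\cL$, and take a conflation $L\to M\to L_{1}$ with $M\in\cM$ and $L_{1}\in\cL$.
By (ET4), there are conflations $L'\to M\to E$ and $L''\to E\to L_{1}$.
Adding $L'$ to the first two terms of the latter gives a conflation $L\to L'\oplus E\to L_{1}$, so $L'\oplus E\in\cL$.
Thus \eqref{eq_max} applies to the subcategory of direct summands of objects in $\cL$.
\end{proof}

\begin{proposition}\label{prop_frob}
The subcategory $\cG$ is a Frobenius extriangulated category whose projective-injective objects are those of $\cM$. An object of $\cG$ is zero in $\ul{\cG}$ if and only if it lies in $\cM$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_closed}, $\cG$ is closed under extensions, and the objects of $\cM$ are projective and injective in $\cG$.
For $G\in\cG$, take a conflation $G\to M\to L$ with $M\in\cM$ and $L\in\cL$. Since $\cR$ is closed under cones, $L\in\cG$. Dually, there is a conflation $G'\to M'\to G$ in $\cG$ with $M'\in\cM$.
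If $G$ is injective or projective in $\cG$, then one of these splits, so $G\in\cM$.
Finally, if the identity of $G$ factors through $\cM$, then $\bE(G,\cG)=0$, that is, $G$ is projective in $\cG$.
\end{proof}

By \cite[Corollary 7.4 and Remark 7.5]{NP}, the category $\ul{\cG}$ is triangulated. Its shift $\Sigma$ is given by conflations $G\to M\to\Sigma G$ in $\cG$ with $M\in\cM$, and its triangles are those isomorphic to the ones induced by conflations in $\cG$.
For a thick subcategory $\ul{\cA}$ of $\ul{\cG}$, we write $\cA$ for its preimage in $\cG$. It contains $\cM$ and is closed under extensions and direct summands in $\cC$.

The following lemma converts adjoint functors into conflations. Part (3) is a form of Wakamatsu's lemma (compare \cite{KV}).

\begin{lemma}\label{lem_adj}
Let $\ul{\cA}$ be a thick subcategory of $\ul{\cG}$, and put $\cY:=\cR\cap\cA^{\perp}$.
\begin{itemize}
\item[(1)] $\cY=\cR\cap\cA^{\perp_{1}}=\{R\in\cR\mid\ul{\cC}(\cA,R)=0\}$.
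\item[(2)] $\ul{\cA}$ is coreflective in $\ul{\cR}$ if and only if $\cR\subseteq\cone(\cY,\cA)$. In this case, we also have $\cR\subseteq\cocone(\cY,\cA)$.
\item[(3)] If $\cC$ is Krull--Schmidt, then $\ul{\cA}$ is coreflective in $\ul{\cR}$ if and only if $\cA$ is contravariantly finite in $\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $A\xrightarrow{i}M\to\Sigma A$ be a conflation in $\cA$ with $M\in\cM$. Since $\bE(\Sigma A,\cM)=0$, the morphism $i$ is a left $\cM$-approximation. Thus the long exact sequence gives isomorphisms
\begin{equation}\label{eq_shift}
\ul{\cC}(A,R)\cong\bE(\Sigma A,R),\qquad\bE^{k}(A,R)\cong\bE^{k+1}(\Sigma A,R)\quad(k\geq1),
\end{equation}
natural in $R\in\cR$. Every object of $\cA$ occurs both as the first and as the third term of such a conflation. This proves (1).

(2) Let $R\in\cR$. If $Y\to A\xrightarrow{f}R$ is a conflation with $Y\in\cY$ and $A\in\cA$, then $\bE(A',f)$ is bijective for all $A'\in\cA$. By \eqref{eq_shift}, $\ul{\cC}(A',f)$ is bijective for all $A'\in\cA$, that is, $f$ is a coreflection.

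Conversely, let $f\colon A\to R$ represent a coreflection. Take a conflation $R_{1}\to M\xrightarrow{p}R$ with $R_{1}\in\cR$ and $M\in\cM$. By Lemma \ref{lem_pb}(3), there is a conflation
\[
Y\to A\oplus M\xrightarrow{[f\ p]}R
\]
with $Y\in\cR\ast\cA\subseteq\cR$. Let $A'\in\cA$.
The map $\cC(A',[f\ p])$ is surjective, because $\ul{\cC}(A',f)$ is surjective and $p$ is a right $\cM$-approximation.
The map $\bE(A',[f\ p])$ is injective by \eqref{eq_shift} and $\bE(A',M)=0$.
Hence $\bE(A',Y)=0$, and $Y\in\cY$ by (1).

Since $\cY$ contains $\cM$ and is closed under cones, Lemma \ref{lem_basic}(5) now yields
\[
\cR\subseteq\cone(\cY,\cocone(\cM,\cA))=\cocone(\cone(\cY,\cM),\cA)\subseteq\cocone(\cY,\cA).
\]

(3) The deflations in (2) are right $\cA$-approximations, which proves the ``only if'' part.
Conversely, let $f\colon A\to R$ be a minimal right $\cA$-approximation. We must show that $\ul{\cC}(A',f)$ is injective for $A'\in\cA$.
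Take a conflation $A'\xrightarrow{i}M\to\Sigma A'$ as in (1), and let $g\colon A'\to A$ satisfy $fg=ui$ for some $u\colon M\to R$.
By Lemma \ref{lem_pb}(2), there is a conflation
\[
A'\xrightarrow{\left[\begin{smallmatrix}g\\ i\end{smallmatrix}\right]}A\oplus M\xrightarrow{[h\ h']}A''
\]
with $A''\in\cA$. The morphism $[f\ {-u}]$ factors through $[h\ h']$, and the resulting morphism $A''\to R$ equals $fs$ for some $s\colon A''\to A$.
Then $f=fsh$, so $sh$ is invertible. As $shg=-sh'i$, the morphism $g$ factors through $M$.
\end{proof}

\section{Hereditary cotorsion pairs and silting triples}

In this section, we prove Theorem \ref{mthm1} and apply it to triangulated categories and module categories.

\subsection{Weakly silting subcategories}
For a presilting subcategory $\cM$, Lemmas \ref{lem_basic}(5) and \ref{lem_closed} give
\[
\cone(\cR,\cL)\subseteq\cone(\cR,\cocone(\cM,\cL))=\cocone(\cone(\cR,\cM),\cL)\subseteq\cocone(\cR,\cL).
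\]
Together with the dual inclusion, this shows
\begin{equation}\label{eq_sym}
\cone(\cR,\cL)=\cocone(\cR,\cL).
\end{equation}
Hence the following notions are self-dual.

\begin{definition}\label{def_triple}
Let $\cM$ be a presilting subcategory of $\cC$.
\begin{itemize}
\item[(1)] We call $\cM$ \emph{weakly silting} if $\cC=\cone(\cR_{\cM},\cL_{\cM})$.
\item[(2)] A stable $t$-structure $(\ul{\cA},\ul{\cB})$ on $\ul{\cG}_{\cM}$ is \emph{admissible} if $\ul{\cA}$ is coreflective in $\ul{\cR}_{\cM}$ and $\ul{\cB}$ is reflective in $\ul{\cL}_{\cM}$.
\item[(3)] We call $(\cM,\cA,\cB)$ a \emph{silting triple} if $\cM$ is weakly silting and $(\ul{\cA},\ul{\cB})$ is an admissible stable $t$-structure on $\ul{\cG}_{\cM}$.
\end{itemize}
\end{definition}

Like the silting property, condition (1) amounts to a condition on extensions together with a generation condition. For a related criterion on pairs of triangulated subcategories, see \cite{JK}.

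\begin{proposition}\label{prop_ws}
A presilting subcategory $\cM$ is weakly silting if and only if it satisfies the following conditions.
\begin{itemize}
\item[(a)] For $L\in\cL$ and $R\in\cR$, each element of $\bE(L,R)$ has the form $d_{\ast}\delta'$ for some $G\in\cG$, $d\colon G\to R$ and $\delta'\in\bE(L,G)$.
\item[(b)] $\cC$ is the closure of $\cL\cup\cR$ under extensions, cones and cocones.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cM$ be weakly silting. Then (b) is clear. Realize $\delta\in\bE(L,R)$ by $R\to C\to L$, and take a conflation $R'\to L'\to C$ with $R'\in\cR$ and $L'\in\cL$.
By (ET4)$^{\mathrm{op}}$, the composite $L'\to L$ lies in a conflation $G\to L'\to L\overset{\delta'}{\dashrightarrow}$ with $G\in\cR\ast\cR$. By Lemma \ref{lem_closed}, $G\in\cG$.
The pullback of $\delta$ to $L'$ is zero, so $\delta=d_{\ast}\delta'$ for some $d\colon G\to R$.

Conversely, assume (a) and (b). Let $\cS$ be the subcategory \eqref{eq_sym}. It contains $\cL$ and $\cR$, and by Lemma \ref{lem_basic}(1) and (2),
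\begin{equation}\label{eq_S}
\cone(\cR,\cS)\subseteq\cS,\qquad\cocone(\cS,\cL)\subseteq\cS.
\end{equation}
If $R\to C\to L$ realizes $d_{\ast}\delta'$ as in (a), then Lemma \ref{lem_pb}(2) gives a conflation $G\to R\oplus L'\to C$ with $L'\in\cG\ast\cL\subseteq\cL$. Thus $\cR\ast\cL\subseteq\cS$.
By \eqref{eq_S} and Lemma \ref{lem_basic}(4) and (3), we obtain in turn
\begin{align*}
\cS\ast\cS&\subseteq\cone(\cR,\cS\ast\cL)\subseteq\cone(\cR,\cocone(\cR\ast\cL,\cL))\subseteq\cS,\\
\cone(\cS,\cS)&=\cone(\cocone(\cR,\cL),\cS)\subseteq\cone(\cR,\cS\ast\cL)\subseteq\cS.
\end{align*}
Dually, $\cS$ is closed under cocones. Hence $\cS=\cC$ by (b).
\end{proof}

In a Krull--Schmidt category, admissibility is a functorial finiteness condition by Lemma \ref{lem_adj}(3). We next give a situation in which it is automatic.

\begin{proposition}\label{prop_gor}
Let $\cM$ be a presilting subcategory with $\cC=\cL^{\wedge}=\cR^{\vee}$. Then $\cM$ is weakly silting, and every stable $t$-structure on $\ul{\cG}$ is admissible.
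\end{proposition}

\begin{proof}
By Lemma \ref{lem_basic}(6), $\cC=\cone(\cM^{\wedge},\cL)$. The subcategory $\cR\cap\cG^{\perp}$ contains $\cM$ and is closed under cones, so it contains $\cM^{\wedge}$. Thus $\cM$ is weakly silting.
Since $\cR$ is closed under extensions, we also get $\cR\subseteq\cone(\cM^{\wedge},\cG)$. By Lemma \ref{lem_adj}(2), $\ul{\cG}$ is coreflective in $\ul{\cR}$. Dually, it is reflective in $\ul{\cL}$.
The last assertion follows by composing adjoint functors.
\end{proof}

\subsection{Bijection between hereditary cotorsion pairs and silting triples}
We write $\hcotors\cC$ for the set of hereditary cotorsion pairs and $\silttri\cC$ for the set of silting triples. Our first main result reads as follows.

\begin{theorem}\label{thm1}
For every extriangulated category $\cC$, the maps
\[
\begin{tikzcd}
\hcotors\cC\rar[shift left,"\Phi"]&\silttri\cC\lar[shift left,"\Psi"]
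\end{tikzcd}
\]
given by
\begin{align*}
\Phi(\cX,\cY)&:=(\cM,\ \cX\cap\cG_{\cM},\ \cY\cap\cG_{\cM})\quad\text{with }\cM:=\cX\cap\cY,\\
\Psi(\cM,\cA,\cB)&:=(\cL_{\cM}\cap{}^{\perp}\cB,\ \cR_{\cM}\cap\cA^{\perp})
\end{align*}
are mutually inverse bijections. If $(\cX,\cY)$ and $(\cX',\cY')$ correspond to $(\cM,\cA,\cB)$ and $(\cM,\cA',\cB')$, then $\cY\subseteq\cY'$ if and only if $\cB\subseteq\cB'$.
\end{theorem}

We first check that $\Phi$ takes values in $\silttri\cC$.

\begin{proposition}\label{prop_Phi}
Let $(\cX,\cY)\in\hcotors\cC$. Then $(\cM,\cA,\cB):=\Phi(\cX,\cY)$ is a silting triple with $\cX\subseteq\cL\cap{}^{\perp}\cB$ and $\cY\subseteq\cR\cap\cA^{\perp}$.
\end{proposition}

\begin{proof}
Clearly $\cM$ is presilting. By Lemma \ref{lem_cotors}(1), \eqref{eq_max} and its dual, we have $\cX\subseteq\cL$ and $\cY\subseteq\cR$. This proves the stated inclusions and shows that $\cM$ is weakly silting. It also gives $\cA=\cX\cap\cR$ and $\cB=\cY\cap\cL$.

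We show that $\cA$ is the preimage of a thick subcategory of $\ul{\cG}$.
The functors $\bE(-,Y)$ with $Y\in\cY$ vanish on $\cM$, so they induce additive functors on $\ul{\cG}$. Their common kernel is $\ul{\cA}$, which is therefore closed under isomorphisms and direct summands.
Since $\cX$ is closed under extensions and cocones, $\ul{\cA}$ is closed under extensions and $\Sigma^{-1}$.
For $A\in\cA$, take a conflation $A\to M\to X$ with $M\in\cM$ and $X\in\cX$. Then $X\in\cR$ by Lemma \ref{lem_closed}, so $\Sigma A\cong X\in\ul{\cA}$.
Thus $\ul{\cA}$ is thick, and dually so is $\ul{\cB}$.

For $R\in\cR$, take a conflation $Y\to X\to R$ with $Y\in\cY$ and $X\in\cX$. Since $\cR$ is closed under extensions, $X\in\cA$.
By Lemma \ref{lem_adj}(2), $\ul{\cA}$ is coreflective in $\ul{\cR}$. Dually, $\ul{\cB}$ is reflective in $\ul{\cL}$.
If moreover $R\in\cG$, then $Y\in\cB$ because $\cL$ is closed under cocones. The triangle $X\to R\to\Sigma Y\to\Sigma X$ shows $\ul{\cG}=\ul{\cA}\ast\ul{\cB}$.
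Finally, $\ul{\cC}(\cA,\cB)=0$ by Lemma \ref{lem_adj}(1).
\end{proof}

Next we treat $\Psi$. The computation of the approximations is modelled on \cite[Section 3]{AT1}. The orthogonality, which comes there from the ambient cotorsion pairs, is supplied here by Proposition \ref{prop_ws}.

\begin{proposition}\label{prop_Psi}
Let $(\cM,\cA,\cB)\in\silttri\cC$. Then $(\cX,\cY):=\Psi(\cM,\cA,\cB)$ is a hereditary cotorsion pair with $\cX\cap\cY=\cM$, $\cX\cap\cG=\cA$ and $\cY\cap\cG=\cB$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_closed}, $\cX$ and $\cY$ are closed under extensions and direct summands, and $\cX$ is closed under cocones.
Lemma \ref{lem_adj}(1) and its dual give $\cY\cap\cG=\cB$ and $\cX\cap\cG=\cA$.
Since $\cX\cap\cY\subseteq\cG$, we get $\cX\cap\cY=\cA\cap\cB=\cM$ by Proposition \ref{prop_frob}.

By admissibility, Lemma \ref{lem_adj}(2) and its dual, we have
\begin{equation}\label{eq_appr}
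\cR\subseteq\cocone(\cY,\cA),\qquad\cL\subseteq\cone(\cB,\cX).
\end{equation}
Therefore
\begin{align*}
\cC&=\cone(\cR,\cL)&&\text{since $\cM$ is weakly silting}\\
&\subseteq\cone(\cocone(\cY,\cA),\cL)&&\text{by \eqref{eq_appr}}\\
&\subseteq\cone(\cY,\cL)&&\text{by Lemma \ref{lem_basic}(3) and $\cL\ast\cA\subseteq\cL$}\\
&\subseteq\cone(\cY,\cone(\cB,\cX))&&\text{by \eqref{eq_appr}}\\
&\subseteq\cone(\cY,\cX)&&\text{by Lemma \ref{lem_basic}(1) and $\cB\ast\cY\subseteq\cY$}.
\end{align*}
Dually, $\cC=\cocone(\cY,\cX)$.

Let $X\in\cX$, $Y\in\cY$ and $\delta\in\bE(X,Y)$. By Proposition \ref{prop_ws}, $\delta=d_{\ast}\delta'$ for some $d\colon G\to Y$ with $G\in\cG$.
By \eqref{eq_appr}, there is a conflation $G\xrightarrow{j}B\to A$ with $B\in\cY$ and $A\in\cA$. Since $\cG$ is closed under extensions, $B\in\cY\cap\cG=\cB$.
Now $d$ factors through $j$ because $\bE(A,Y)=0$, while $j_{\ast}\delta'\in\bE(X,B)=0$. Thus $\delta=0$.
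Hence $(\cX,\cY)$ is a cotorsion pair, and it is hereditary by Lemma \ref{lem_cotors}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Propositions \ref{prop_Phi} and \ref{prop_Psi} show that both maps are defined and that $\Phi\Psi=1$.
By Proposition \ref{prop_Phi}, each half of $(\cX,\cY)$ is contained in the corresponding half of $\Psi\Phi(\cX,\cY)$. Both are cotorsion pairs, so they coincide by Lemma \ref{lem_cotors}(1).
Finally, $\cY\subseteq\cY'$ implies $\cB\subseteq\cB'$. The latter implies $\cA'\subseteq\cA$, and hence $\cY\subseteq\cY'$.
\end{proof}

We recover the bounded case as follows.

\begin{corollary}[{\cite[Theorem 5.7]{AT1}}]\label{cor_AT}
A silting subcategory $\cM$ belongs to exactly one silting triple, namely $(\cM,\cM,\cM)$, and $\Psi(\cM,\cM,\cM)=(\cM^{\vee},\cM^{\wedge})$. The pairs obtained in this way are exactly the bounded hereditary cotorsion pairs.
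\end{corollary}

\begin{proof}
By \cite[Lemma 4.9, Proposition 4.10 and Lemma 4.11]{AT1}, a silting subcategory satisfies $\cC=(\cM^{\vee})^{\wedge}=(\cM^{\wedge})^{\vee}$, ${}^{\perp}\cM=\cM^{\vee}$, $\cM^{\perp}=\cM^{\wedge}$ and $\bE(\cM^{\vee},\cM^{\wedge})=0$.
By Lemma \ref{lem_closed}, we get $\cL=\cM^{\vee}$ and $\cR=\cM^{\wedge}$. Thus $\cM$ is weakly silting by Proposition \ref{prop_gor}, and $\cG=\cM$ because $\bE(\cG,\cG)=0$.
The associated pair is $(\cL,\cR)$, which is bounded.
Conversely, the coheart of a bounded hereditary cotorsion pair is silting by Theorem \ref{thm2}(1), whose proof does not use this section.
\end{proof}

One might hope that every stable $t$-structure on $\ul{\cG}_{\cM}$ is admissible when $\cM$ is weakly silting, or at least that one of them is. Both statements are false.

\begin{example}\label{ex_empty}
(1) For an artin algebra $\Lambda$, the subcategory $\cM=\proj\Lambda$ of $\md\Lambda$ is weakly silting since $\cR=\md\Lambda$. Here $\cG$ consists of the Gorenstein projective modules. By Lemma \ref{lem_adj}(3), $(\ul{\cG},0)$ is admissible if and only if $\cG$ is contravariantly finite. This can fail (\cite{Yo}).

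(2) Let $\cC$ be the following category. Its objects are pairs $(V,E)$ of $\mathbb{Z}$-graded $\Bbbk$-vector spaces with finite dimensional components such that $V^{i}=E^{i}$ for almost all $i$. Its morphisms are pairs $(f,g)$ of graded maps with $f^{i}=g^{i}$ for almost all $i$.
This is an abelian category in which all short exact sequences split. Hence it is an idempotent complete triangulated category, with $\Sigma$ given by $(\Sigma V)^{i}=V^{i+1}$ on both entries.

The objects $(V,0)$ with $V=V^{0}$ form a presilting subcategory $\cM$, and ${}^{\perp}\cM$ is given by $V^{<0}=0$.
The triangles $(V,E)\to(V^{0},0)\to\Sigma(V^{>0},E)$ show that $\cL={}^{\perp}\cM$. Dually, $\cR$ is given by $V^{>0}=0$.
The decomposition $(V,E)=(V^{\geq0},E^{\geq0})\oplus(V^{<0},E^{<0})$ shows that $\cM$ is weakly silting.

Via $E\mapsto(0,E)$, the category $\ul{\cG}$ is equivalent to that of finite dimensional graded spaces. Its only stable $t$-structures are $(\ul{\cG},0)$ and $(0,\ul{\cG})$.
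Let $V=\bigoplus_{i\geq0}\Sigma^{i}\Bbbk$ and $R=(V,V)\in\cR$. Then $\ul{\cC}((0,\Sigma^{i}\Bbbk),R)\neq0$ for all $i\geq0$, so $R$ has no coreflection in $\ul{\cG}$. Dually, $\ul{\cG}$ is not reflective in $\ul{\cL}$.
By Theorem \ref{thm1}, no hereditary cotorsion pair has coheart $\cM$.
\end{example}

\subsection{Co-$t$-structures and resolving subcategories}
We give three settings in which admissibility disappears from the classification.
Recall that the hereditary cotorsion pairs in a triangulated category are its co-$t$-structures (\cite[Example 3.4]{AT1}).
The first corollary applies, for instance, to perfect complexes over any finite dimensional algebra.

\begin{corollary}\label{cor_tri}
Let $\cD$ be a Hom-finite Krull--Schmidt triangulated $\Bbbk$-category such that, for all $C,C'\in\cD$, we have $\cD(C,\Sigma^{k}C')=0$ for $k\gg0$.
Then the co-$t$-structures on $\cD$ whose coheart has an additive generator correspond bijectively to the pairs consisting of an isomorphism class of basic presilting objects $M$ and a stable $t$-structure on $\cD/\thick M$.
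\end{corollary}

\begin{proof}
Let $\cM=\add M$ be presilting. The cone of a left $\cM$-approximation of an object in ${}^{\perp}\cM$ lies in ${}^{\perp}\cM$, so $\cL={}^{\perp}\cM$ by \eqref{eq_max}. For each $C\in\cD$, we have $\Sigma^{-k}C\in\cL$ for $k\gg0$, and hence $\cD=\cL^{\wedge}$. Dually, $\cR=\cM^{\perp}$ and $\cD=\cR^{\vee}$.
Under these conditions there is a triangle equivalence $\ul{\cG}\simeq\cD/\thick M$ (\cite[Theorem 3.6]{IY}, \cite[Theorem A]{We}). Now apply Theorem \ref{thm1} and Proposition \ref{prop_gor}.
\end{proof}

Let $\Lambda$ be a finite dimensional $\Bbbk$-algebra. The map $(\cX,\cY)\mapsto\cX$ identifies $\hcotors(\md\Lambda)$ with the set of contravariantly finite resolving subcategories (\cite[Section 3]{AR}, \cite[Proposition 5.15]{AT1}).
A module $T$ is \emph{Wakamatsu tilting} if $\add T$ is presilting and $\Lambda\in\cL_{\add T}$. Tilting modules may have any finite projective dimension, and modules are counted up to isomorphism.

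\begin{corollary}\label{cor_fin}
If $\Lambda$ is representation-finite, then the resolving subcategories of $\md\Lambda$ correspond bijectively to the pairs consisting of a basic Wakamatsu tilting module $T$ and a thick subcategory of $\ul{\cG}_{\add T}$.
\end{corollary}

\begin{proof}
Every subcategory closed under direct summands has an additive generator and is functorially finite.
Let $\cM=\add T$ be presilting. If it is weakly silting, then $\Lambda$ is a quotient, hence a direct summand, of an object in $\cL$, so $\Lambda\in\cL$.
Conversely, if $\Lambda\in\cL$, then $\cL$ is resolving and $(\cL,\cL^{\perp})$ is a hereditary cotorsion pair. Its coheart is $\cM$, because a conflation $L\to M\to L_{1}$ in $\cL$ with $M\in\cM$ splits when $L\in\cL^{\perp}$. Thus $\cM$ is weakly silting.
By Lemma \ref{lem_adj}(3) and its dual, each thick subcategory of $\ul{\cG}$ is the first half of a unique stable $t$-structure, and this is admissible. Now apply Theorem \ref{thm1}.
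\end{proof}

Recall that $\Lambda$ is \emph{Iwanaga--Gorenstein} if it has finite injective dimension on both sides, and \emph{CM-finite} if it has only finitely many indecomposable Gorenstein projective modules in $\md\Lambda$.
Let $\Dsg(\Lambda)$ be the singularity category. It vanishes when $\Lambda$ has finite global dimension, and in that case (2) below is \cite[Corollary 5.6]{AR}.

\begin{corollary}\label{cor_gor}
Let $\Lambda$ be Iwanaga--Gorenstein.
\begin{itemize}
\item[(1)] For each tilting module $T$, the hereditary cotorsion pairs in $\md\Lambda$ with coheart $\add T$ correspond bijectively to the stable $t$-structures on $\Dsg(\Lambda)$.
\item[(2)] If $\Lambda$ is CM-finite, then the contravariantly finite resolving subcategories of $\md\Lambda$ correspond bijectively to the pairs consisting of a basic tilting module and a thick subcategory of $\Dsg(\Lambda)$.
\end{itemize}
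\end{corollary}

\begin{proof}
(1) The module $T$ is also cotilting (\cite{HU}). Thus $\cL_{\add T}={}^{\perp}T$ and $\cR_{\add T}=T^{\perp}$ by \cite[Theorem 5.4]{AR} and its dual. Since $T$ has finite injective and projective dimension, $\md\Lambda=({}^{\perp}T)^{\wedge}=(T^{\perp})^{\vee}$.
Moreover, the natural functor $\ul{\cG}_{\add T}\to\Dsg(\Lambda)$ is a triangle equivalence (\cite{CZ}). Now apply Theorem \ref{thm1} and Proposition \ref{prop_gor}.

(2) Let $\cM$ be the coheart of a hereditary cotorsion pair, and let $d$ be the injective dimension of $\Lambda$.
By \cite{Bu}, $\Dsg(\Lambda)$ is equivalent to the stable category of Gorenstein projective modules, and $\Dsg(\Lambda)(M,\Sigma^{p}M)\cong\Ext^{p}_{\Lambda}(M,M)$ for all modules $M$ and $p>d$.
As $\Dsg(\Lambda)$ has finitely many indecomposable objects, each $M\in\cM$ satisfies $M\cong\Sigma^{p}M$ in $\Dsg(\Lambda)$ for some $p>d$. Hence $M$ is zero in $\Dsg(\Lambda)$, that is, it has finite projective dimension.

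Since $\Lambda\in\cL_{\cM}$, there are conflations $L_{i}\to M_{i}\to L_{i+1}$ in $\cL_{\cM}$ with $L_{0}=\Lambda$ and $M_{i}\in\cM$. Dimension shifting gives
\[
\Ext^{1}_{\Lambda}(L_{d+1},L_{d})\cong\Ext^{d+1}_{\Lambda}(L_{d+1},\Lambda)=0.
\]
Thus $L_{d}$ is a direct summand of $M_{d}$, and $T:=M_{0}\oplus\cdots\oplus M_{d}$ is a tilting module.
Each object of $\cM$ lies in ${}^{\perp}T\cap T^{\perp}=\cG_{\add T}$ and vanishes in $\ul{\cG}_{\add T}\simeq\Dsg(\Lambda)$. Hence $\cM=\add T$.
Finally, $\cG_{\add T}$ has finitely many indecomposable objects. By Lemma \ref{lem_adj}(3), each thick subcategory of $\ul{\cG}_{\add T}$ is the first half of a stable $t$-structure. Thus (2) follows from (1).
\end{proof}

\section{Bounded cotorsion pairs and silting subcategories}

In this section, we keep boundedness and drop the hereditary assumption. Our second main result is the following.

\begin{theorem}\label{thm2}
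Let $(\cX,\cY)$ be a bounded cotorsion pair in $\cC$ with coheart $\cM$.
\begin{itemize}
\item[(1)] $\cC=\thick\cM$.
\item[(2)] The pair is hereditary if and only if $\cM$ is presilting.
\end{itemize}
Assume in addition that $\cC=\cX^{\wedge}_{a}=\cY^{\vee}_{b}$ for integers $a,b\geq1$.
\begin{itemize}
\item[(3)] The pair is hereditary if and only if $\bE^{k}(\cM,\cM)=0$ for $2\leq k\leq a+b$.
\item[(4)] If $\bE^{k}(\cM,\cM)=0$ for $2\leq k\leq a+b-1$, then $\cX={}^{\perp_{1}}(\cM^{\wedge}_{a-1})$ and $\cY=(\cM^{\vee}_{b-1})^{\perp_{1}}$. In particular, the pair is determined by $\cM$, $a$ and $b$.
\end{itemize}
\end{theorem}

We need the following form of dimension shifting.

\begin{lemma}\label{lem_dim}
Let $\cM$ be a subcategory, $k\geq1$ and $p,q\geq0$. If $\bE^{j}(\cM,\cM)=0$ for $k\leq j\leq k+p+q$, then $\bE^{k}(\cM^{\vee}_{q},\cM^{\wedge}_{p})=0$.
\end{lemma}

\begin{proof}
Conflations $W'\to M\to W$ and $V\to M'\to V'$ give exact sequences
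\[
\bE^{k}(V,M)\to\bE^{k}(V,W)\to\bE^{k+1}(V,W'),\qquad\bE^{k}(M',W)\to\bE^{k}(V,W)\to\bE^{k+1}(V',W).
\]
The assertion follows by induction on $p+q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $(\cV,\cW):=(\cM^{\vee},\cM^{\wedge})$ in (1) and (2), and $(\cV,\cW):=(\cM^{\vee}_{b-1},\cM^{\wedge}_{a-1})$ in (3) and (4).
By Lemma \ref{lem_cotors}(1), Lemma \ref{lem_basic}(6) and its dual, each $C\in\cC$ admits conflations
\begin{equation}\label{eq_two}
W\to X_{C}\to C\overset{\omega}{\dashrightarrow},\qquad C\to Y_{C}\to V\overset{\upsilon}{\dashrightarrow}
\end{equation}
with $W\in\cW$, $X_{C}\in\cX$, $Y_{C}\in\cY$ and $V\in\cV$.

(1) Let $C\in\cY$, and take a conflation $Y\to M\to C$ with $Y\in\cY$ and $M\in\cM$.
Lemma \ref{lem_pb}(1), applied to it and the first conflation in \eqref{eq_two}, gives conflations $W\to E\to M$ and $Y\to E\to X_{C}$.
The former shows $E\in\thick\cM$, and the latter splits. Thus $Y\in\thick\cM$, and so $C\in\thick\cM$. It follows that $\cC=\cY^{\vee}\subseteq\thick\cM$.

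(2) and (3): The ``only if'' parts are clear. For the converses, Lemma \ref{lem_dim} gives $\bE^{2}(\cV,\cW)=0$.
Let $X\in\cX$ and $Y\in\cY$, and consider a generator $\theta\circ\delta$ of $\bE^{2}(X,Y)$ with $\theta\in\bE(C,Y)$ and $\delta\in\bE(X,C)$. Choose the conflations \eqref{eq_two} for this $C$.
Since $\bE(X_{C},Y)=0$, we have $\theta=f_{\ast}\omega$ for some $f\colon W\to Y$. Since $\bE(X,Y_{C})=0$, we have $\delta=g^{\ast}\upsilon$ for some $g\colon X\to V$.
Hence $\theta\circ\delta=f_{\ast}g^{\ast}(\omega\circ\upsilon)$, and $\omega\circ\upsilon\in\bE^{2}(V,W)=0$.
Thus $\bE^{2}(\cX,\cY)=0$, and Lemma \ref{lem_cotors}(2) applies.

(4) If $\bE(C,\cW)=0$, then the first conflation in \eqref{eq_two} splits. Thus ${}^{\perp_{1}}\cW\subseteq\cX$, and dually $\cV^{\perp_{1}}\subseteq\cY$.
Since also $\bE(\cM,\cM)=0$, Lemma \ref{lem_dim} gives $\bE(\cV,\cW)=0$. Hence $\cV\subseteq\cX$ and $\cW\subseteq\cY$, which yields the reverse inclusions.
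\end{proof}

Combining Theorem \ref{thm2}(2) with Corollary \ref{cor_AT}, we obtain a bijection in which the cotorsion pairs are not assumed to be hereditary.

\begin{corollary}
Taking cohearts is a bijection from the set of bounded cotorsion pairs with presilting coheart to the set of silting subcategories. In particular, a silting subcategory is the coheart of exactly one bounded cotorsion pair.
\end{corollary}

Boundedness is needed in Theorem \ref{thm2}(2), since a $t$-structure with non-zero heart gives a non-hereditary cotorsion pair with zero coheart.
We finish by showing that the ranges of degrees in (3) and (4) cannot be shortened.

\begin{example}\label{ex_sharp}
Let $a,b\geq1$ and $n:=a+b$. The semisimple category $\cD_{n}$ of finite dimensional $\mathbb{Z}/n\mathbb{Z}$-graded $\Bbbk$-vector spaces is triangulated, with $\Sigma$ the shift of degrees. Put
\[
\cX_{a,b}:=\add\{\Sigma^{i}\Bbbk\mid-b<i\leq0\},\qquad\cY_{a,b}:=\add\{\Sigma^{i}\Bbbk\mid0\leq i<a\}.
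\]
Each simple object lies in exactly one of $\cX_{a,b}$ and $\Sigma\cY_{a,b}$, so $(\cX_{a,b},\cY_{a,b})$ is a cotorsion pair. Its coheart is the $n$-cluster tilting subcategory $\cM=\add\Bbbk$.
We have $\Sigma^{i}\Bbbk\in(\cX_{a,b})^{\wedge}_{a}$ for $-b<i\leq a$ and $\Sigma^{i}\Bbbk\in(\cY_{a,b})^{\vee}_{b}$ for $-b\leq i<a$. Thus $\cD_{n}=(\cX_{a,b})^{\wedge}_{a}=(\cY_{a,b})^{\vee}_{b}$.

Now $\bE^{k}(\cM,\cM)=0$ for $1\leq k\leq a+b-1$, but the pair is not hereditary because $\bE^{n}(\Bbbk,\Bbbk)\neq0$. Hence (3) is optimal.
For $a,b\geq2$, the two distinct cotorsion pairs $(\cX_{a-1,b},\cY_{a-1,b})$ and $(\cX_{a,b-1},\cY_{a,b-1})$ in $\cD_{a+b-1}$ both satisfy $\cD_{a+b-1}=\cX^{\wedge}_{a}=\cY^{\vee}_{b}$. They have the same coheart $\cM$, and $\bE^{k}(\cM,\cM)=0$ for $1\leq k\leq a+b-2$. Hence (4) is optimal for such $a$ and $b$.
\end{example}

\begin{thebibliography}{MSSS}

\bibitem[AT1]{AT1} T.~Adachi, M.~Tsukamoto, \emph{Hereditary cotorsion pairs and silting subcategories in extriangulated categories}, J. Algebra \textbf{594} (2022), 109--137. Numbering as in arXiv:2108.07773.

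\bibitem[AT2]{AT2} T.~Adachi, M.~Tsukamoto, \emph{An assortment of properties of silting subcategories of extriangulated categories}, arXiv:2303.08125.

\bibitem[AB]{AB} M.~Auslander, R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem[AR]{AR} M.~Auslander, I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. \textbf{86} (1991), 111--152.

\bibitem[BN]{BN} D.~A.~Barcel\'o Nieves, \emph{Large silting mutation in extriangulated categories}, arXiv:2607.01058.

\bibitem[BR]{BR} A.~Beligiannis, I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem[Bo]{Bo} M.~V.~Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

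\bibitem[Bu]{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem[CZ]{CZ} X.-W.~Chen, P.~Zhang, \emph{Quotient triangulated categories}, Manuscripta Math. \textbf{123} (2007), 167--183.

\bibitem[Gi]{Gi} J.~Gillespie, \emph{Gorenstein complexes and recollements from cotorsion pairs}, Adv. Math. \textbf{291} (2016), 859--911.

\bibitem[GNP]{GNP} M.~Gorsky, H.~Nakaoka, Y.~Palu, \emph{Positive and negative extensions in extriangulated categories}, arXiv:2103.12482.

\bibitem[HU]{HU} D.~Happel, L.~Unger, \emph{Modules of finite projective dimension and cocovers}, Math. Ann. \textbf{306} (1996), 445--457.

\bibitem[HZ]{HZ} L.~Huang, H.~Zhang, \emph{Silting subcategories and (co)torsion pairs associated to extended hearts}, arXiv:2606.13508.

\bibitem[IY]{IY} O.~Iyama, D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

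\bibitem[JK]{JK} P.~J{\o}rgensen, K.~Kato, \emph{Triangulated subcategories of extensions, stable $t$-structures, and triangles of recollements}, J. Pure Appl. Algebra \textbf{219} (2015), 5500--5510.

\bibitem[KV]{KV} B.~Keller, D.~Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988), 239--253.

\bibitem[LN]{LN} Y.~Liu, H.~Nakaoka, \emph{Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra \textbf{528} (2019), 96--149.

\bibitem[MR]{MR} F.~Mantese, I.~Reiten, \emph{Wakamatsu tilting modules}, J. Algebra \textbf{278} (2004), 532--552.

\bibitem[MSSS]{MSSS} O.~Mendoza, E.~C.~S\'aenz, V.~Santiago, M.~J.~Souto Salorio, \emph{Auslander--Buchweitz context and co-$t$-structures}, Appl. Categ. Structures \textbf{21} (2013), 417--440.

\bibitem[Mi]{Mi} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991), 463--483.

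\bibitem[NP]{NP} H.~Nakaoka, Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

\bibitem[PZ]{PZ} J.~Pan, B.~Zhu, \emph{Silting interval reduction and $0$-Auslander extriangulated categories}, arXiv:2401.13513.

\bibitem[Sa]{Sa} L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Mathematica \textbf{XXIII}, Academic Press, 1979, 11--32.

\bibitem[We]{We} J.~Wei, \emph{Relative singularity categories, Gorenstein objects and silting theory}, arXiv:1504.06738.

\bibitem[Yo]{Yo} Y.~Yoshino, \emph{Modules of G-dimension zero over local rings with the cube of maximal ideal being zero}, Commutative algebra, singularities and computer algebra (Sinaia, 2002), Kluwer, 2003, 255--273.

\bibitem[ZLW]{ZLW} P.~Zhang, D.~Liu, J.~Wei, \emph{Relative AR-correspondence, co-$t$-structure and silting pair}, arXiv:2205.08872.

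\bibitem[ZZ]{ZZ} Y.~Zhou, B.~Zhu, \emph{$T$-structures and torsion pairs in a $2$-Calabi--Yau triangulated category}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 213--234.
\end{thebibliography}
\end{document}
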